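# Compatible discrete series and translations by the center

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short uniform proof of the theorem, stated by Kostant and proved by Cellini, Möseneder Frajria and Papi, that compatible discrete series are counted by the center of the group. The proof rests on the fact that a central translate of a cross-section for the Weyl group orbits is again a cross-section. We also give short proofs of the two companion results: the parametrization of $ad$-nilpotent ideals by lattice points and the formula for the $K$-spectrum.

## Introduction

The starting point of this note is the paper [CMP], which proves and extends statements of Kostant [Ko] on abelian ideals, Cartan decompositions and discrete series. Our purpose is to obtain its principal results by shorter arguments. With the notation listed below, these results are the following.

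**(I)** [CMP, Proposition 1.4] There is a bijection $\widetilde Z\to\mathcal I\times Cent(G)$, which restricts to a bijection $\widetilde Z_{ab}\to\mathcal I_{ab}\times Cent(G)$.

**(II)** [CMP, Theorems 2.4 and 2.6] For $\tau\in X$ the set $\widetilde Z_\tau$ is in canonical bijection with $W_\tau\backslash W$. If $\mathfrak k_\tau\ne\mathfrak g$, its compatible elements are in canonical bijection with $Cent(G)$.

**(III)** [CMP, Theorem 2.8] The $K$-types of a compatible discrete series are given by the decomposition of $S(\mathfrak u\cap\mathfrak p)\otimes F_{\mu_\lambda}$ under a Levi subgroup of $K$.

We regard (II) as the main theorem, since it counts the representations in the title of [CMP]. Each statement is proved in full in one section, and no result of [CMP], [CP], [CP2] or [Ko] is used.

Section 1 deals with (I). In [CMP] this is derived from the main theorems of [CP] and [CP2]. Sommers' treatment of those theorems [So] uses Shi's inequalities for alcoves and rearrangement lemmas for sums of roots. We replace these tools by one application of the Jacobi identity (Lemma 1.1), a variant of the familiar fact that the nilradical of a parabolic subalgebra is generated in degree one. The idea of crossing walls towards the origin is Shi's (see [Sh] and [So, §5]).

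Section 2 contains the main theorem, and needs only Proposition A and Lemma 1.1 from Section 1. The proof in [CMP] determines the simple roots of $\mathfrak k_\tau$ and the stabilizer of $\tau$, and then uses the Iwahori–Matsumoto action of the center on the extended Dynkin diagram [IM]. For semisimple $\mathfrak k_\tau$ the count was also obtained by Paul [Pa], with a case by case step.

We work instead in the finite group $P^\vee/2Q^\vee$. There $\widetilde Z_\tau$ is a single $W$-orbit, $X$ is a cross-section for the orbits, and a point is compatible exactly when it lies in a central translate of $X$. Each translate meets the orbit once, and this gives the theorem. The count needs no simple system of $\mathfrak k_\tau$, no stabilizer and no diagram automorphism. The use of the doubled alcove and of elements of order two in the torus is due to Peterson and Kostant [Ko].

Section 3 proves (III), for the representations called small in [GW]. The positivity on which it depends comes from [EPWW] and [CMP, Lemma 2.7]. Our only change is to apply it to the classical Blattner formula, so that derived functors and Kostant's cohomology theorem are not needed.

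## Notation

| Symbol | Meaning |
|---|---|
| $\mathfrak g,\ G$ | a complex simple Lie algebra and its simply connected group |
| $\mathfrak b=\mathfrak h\oplus\mathfrak n$ | a Borel subalgebra; we put $\mathfrak g_0=\mathfrak h$ |
| $\Delta,\ \Delta^+,\ W$ | roots, positive roots, Weyl group |
| $\alpha_1,\dots,\alpha_n;\ \theta$ | simple roots; highest root |
| $\omega_i^\vee,\ \rho^\vee$ | fundamental coweights and their sum |
| $P,\ P^\vee,\ Q^\vee$ | weight, coweight and coroot lattices; $P^\vee/Q^\vee\cong Cent(G)$ |
| $t_\nu$ | translation by $\nu$ in $\mathfrak h_{\mathbb R}=\mathbb R Q^\vee$ |
| $\widehat W_k,\ \widetilde W$ | the affine groups $W\ltimes kQ^\vee$ and $W\ltimes P^\vee$ |
| $C_k$ | $\{x\in\mathfrak h_{\mathbb R}:(\alpha_i,x)>0\ \forall i,\ (\theta,x)<k\}$ |
| $\mathcal I,\ \mathcal I_{ab}$ | ideals of $\mathfrak b$ contained in $\mathfrak n$; the abelian ones among them |
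| $\widetilde Z$ | $\{z\in P^\vee:(\alpha_i,z)\le1\ \forall i,\ (\theta,z)\ge-2\}$ |
| $\widetilde Z_{ab}$ | $\{z\in P^\vee:-2\le(\beta,z)\le1\ \forall\beta\in\Delta^+\}$ |
| $X$ | $\overline C_2\cap P^\vee$ |

A *$k$-alcove* is a connected component of the complement of the hyperplanes $(\alpha,x)\in k\mathbb Z$, $\alpha\in\Delta$. An *alcove* is a $1$-alcove. For $z\in P^\vee$ let $v_z$ be the unique element of $W$ for which the alcove
$$A_z=v_z^{-1}(z+C_1)$$
is dominant. Then $v_z^{-1}(z)$ is the dominant point of $Wz$.

For a subspace $V$ of a Lie algebra we put $V^1=V$ and $V^{k+1}=[V,V^k]$.

## §1 Graded Lie algebras, alcoves and $ad$-nilpotent ideals

We first recall what we need about affine Weyl groups.

**Proposition A** [Bou, V §3, VI §2]. *Let $k\ge1$.*

1. *$C_k$ is a $k$-alcove, and $\widehat W_k$ permutes the $k$-alcoves simply transitively.*
2. *Every $\widehat W_k$-orbit in $\mathfrak h_{\mathbb R}$ meets $\overline C_k$ in exactly one point.*
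3. *The stabilizer of a point in $\widehat W_k$ is generated by the reflections in those hyperplanes $(\alpha,x)\in k\mathbb Z$ which contain it.*

**Lemma 1.1.** *Let $L=\bigoplus_{k\in\mathbb Z}L_k$ be a graded Lie algebra, and let $V\subset L_1$ be a subspace with $[L_0,V]\subset V$. If $L_{\le0}+V$ generates $L$, then $L_k=V^k$ for all $k\ge1$.*

*Proof.* Put $N=L_{\le0}+\sum_{k\ge1}V^k$. Since $[L_{\le0},V]\subset L_{\le0}+V$, we have $[V,N]\subset N$. Moreover $[L_{\le0},V^k]\subset N$ for all $k$, by induction and the Jacobi identity:
$$[L_{\le0},V^{k+1}]\subset[L_{\le0}+V,\,V^k]+[V,[L_{\le0},V^k]]\subset N.$$
Thus $N$ contains a generating subspace of $L$ and is stable under brackets with it. Hence $N=L$, and we compare degrees. ∎

For an alcove $A$ and $k\in\mathbb Z$, let $\mathfrak g(A,k)$ be the sum of the $\mathfrak g_\alpha$, $\alpha\in\Delta\cup\{0\}$, such that $\alpha>k$ on $A$. Then
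$$L(A)=\bigoplus_{k\in\mathbb Z}t^k\,\mathfrak g(A,k)$$
is a graded subalgebra of $\mathfrak g[t,t^{-1}]$. If $A$ is dominant, then $\mathfrak g(A,0)=\mathfrak n$, and so $\mathfrak i(A)=\mathfrak g(A,1)$ belongs to $\mathcal I$.

Write $A=v(z+C_1)$ with $v\in W$ and $z\in P^\vee$. Then $A$ is the simplex defined by $\beta_j>k_j$, $0\le j\le n$, where
$$\beta_i=v\alpha_i,\quad k_i=(\alpha_i,z)\quad(1\le i\le n),\qquad\beta_0=-v\theta,\quad k_0=-(\theta,z)-1.\tag{1}$$
The pairs $(\beta_j,k_j)$ describe the walls of $A$, so up to order they depend only on $A$. We call $A$ *admissible* if it is dominant and all $k_j\le1$. By (1),
$$z\in\widetilde Z\iff A_z\text{ is admissible}.\tag{2}$$

The next lemma is the usual description of the Chevalley generators of a loop algebra.

**Lemma 1.2.** *$L(A)$ is generated by the spaces $t^{k_j}\mathfrak g_{\beta_j}$, $0\le j\le n$.*

*Proof.* We have $L(C_1)=\mathfrak n\oplus t^{-1}\mathfrak g[t^{-1}]$. This is generated by the $\mathfrak g_{\alpha_i}$ and $t^{-1}\mathfrak g_{-\theta}$, because the $\mathfrak g_{\alpha_i}$ generate $\mathfrak n$, the line $\mathfrak g_{-\theta}$ generates the $\mathfrak n$-module $\mathfrak g$, and $[\mathfrak g,\mathfrak g]=\mathfrak g$.

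Let $\dot v\in G$ represent $v$. The automorphism $t^kY\mapsto t^{k+(\alpha,z)}Ad(\dot v)Y$, $Y\in\mathfrak g_\alpha$, carries $L(C_1)$ to $L(A)$, and carries these generators to the stated ones. ∎

**Proposition 1.3.** *The map $A\mapsto\mathfrak i(A)$ is a bijection from the admissible alcoves onto $\mathcal I$. For admissible $A$,*
$$\mathfrak g(A,k)=\mathfrak i(A)^k\qquad(k\ge1).\tag{3}$$

*Proof.* If $A$ is admissible, the generators in Lemma 1.2 have degree at most $1$. So Lemma 1.1, with $V=t\,\mathfrak i(A)$, gives (3). By (3), $\mathfrak i(A)$ determines the integer part on $A$ of every positive root, and hence determines $A$.

Now let $\mathfrak i\in\mathcal I$. There are dominant alcoves $A$ with $\mathfrak i(A)\supset\mathfrak i$, for instance $\rho^\vee+C_1$. Choose one which is separated from $C_1$ by as few hyperplanes as possible.

Suppose that $k_j\ge1$. Crossing the wall $\beta_j=k_j$ gives a dominant alcove $A'$ with one separating hyperplane fewer, so $\mathfrak i(A')\not\supset\mathfrak i$. Since no other hyperplane separates $A$ from $A'$, this forces $k_j=1$ and $\mathfrak g_{\beta_j}\subset\mathfrak i$.

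Hence $A$ is admissible, and $L(A)$ is generated by $L(A)_{\le0}+t\,\mathfrak i$. As $L(A)_0=\mathfrak n$ normalizes $\mathfrak i$, Lemma 1.1 applies with $V=t\,\mathfrak i$ and gives $\mathfrak i(A)=\mathfrak i$. ∎

For $z\in\widetilde Z$ put $\mathfrak i_z=\mathfrak i(A_z)$. Let $\Omega$ be the stabilizer of $C_1$ in $\widetilde W$, and let $\Sigma=\{t_{-\nu}v:t_\nu v\in\Omega\}$ be its conjugate by $-1$.

**Theorem 1.4.** *The map $z\mapsto(\mathfrak i_z,\,z+Q^\vee)$ is a bijection $\widetilde Z\to\mathcal I\times P^\vee/Q^\vee$. It restricts to a bijection $\widetilde Z_{ab}\to\mathcal I_{ab}\times P^\vee/Q^\vee$. The fibres of $z\mapsto\mathfrak i_z$ are the $\Sigma$-orbits in $\widetilde Z$.*

*Proof.* Fix a coset $c$ of $Q^\vee$ in $P^\vee$. By Proposition A(1), every alcove is $v(z+C_1)$ for a unique pair $(v,z)\in W\times c$. So $z\mapsto A_z$ is a bijection from $c$ onto the dominant alcoves. The first assertion now follows from (2) and Proposition 1.3.

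By (3), $\mathfrak i_z$ is abelian if and only if every root is less than $2$ on $A_z$, or equivalently on $z+C_1$. This says that $z\in\widetilde Z_{ab}$.

Finally, for $z,z'\in P^\vee$ we have $A_z=A_{z'}$ if and only if $v(z+C_1)=z'+C_1$ for some $v\in W$. This means $t_{v(z)-z'}v\in\Omega$ for some $v$, that is, $z'\in\Sigma z$. We conclude by (2) and Proposition 1.3. ∎

*Remark.* By (3), the hyperplanes separating an admissible $A$ from $C_1$ are the $\alpha=k$ with $k\ge1$ and $\mathfrak g_\alpha\subset\mathfrak i(A)^k$. This is the property which defines the element $w_{\mathfrak i}\in\widehat W_1$ in [CP], so $A=w_{\mathfrak i(A)}(C_1)$. Thus our $\mathfrak i_z$ is that of [CMP], and Theorem 1.4 is their Proposition 1.4. For $z\in\widetilde Z\cap Q^\vee$ we get $w_{\mathfrak i_z}=v_z^{-1}t_z$, which is their inversion formula.

## §2 Compatible Borel subalgebras and the center of $G$

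For $\tau\in P^\vee$ let $\mathfrak k_\tau$ (resp. $\mathfrak p_\tau$) be the sum of the $\mathfrak g_\alpha$, $\alpha\in\Delta\cup\{0\}$, with $(\alpha,\tau)$ even (resp. odd). These are the eigenspaces of $Ad(\exp(\sqrt{-1}\pi\tau))$. Let $W_\tau$ be the Weyl group of $(\mathfrak k_\tau,\mathfrak h)$.

**Definition.** A Borel subalgebra $\mathfrak b'\supset\mathfrak h$ is *compatible* with $\mathfrak k_\tau$ if $(\mathfrak b'\cap\mathfrak p_\tau)^3=0$. For $\tau\in X$ we set
$$\widetilde Z_\tau=\widetilde Z_{ab}\cap W\tau,\qquad\widetilde Z_\tau^{\rm cmpt}=\{z\in\widetilde Z_\tau:\ v_z^{-1}\mathfrak b\text{ is compatible with }\mathfrak k_\tau\}.$$

For $z\in P^\vee$ let $\epsilon(z)$ be the sum of the $\omega_i^\vee$ for which $(\alpha_i,z)$ is odd. It is congruent to $z$ modulo $2P^\vee$, and depends only on this congruence class. The following criterion is the first part of [CMP, Theorem 2.3], and is proved by the same grading.

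**Lemma 2.1.** *For $z\in P^\vee$ the following are equivalent:* (i) *$\mathfrak b$ is compatible with $\mathfrak k_z$;* (ii) *$\epsilon(z)\in X$;* (iii) *$z\in X+2P^\vee$.*

*Proof.* Assume (i) and grade $\mathfrak n$ by $\epsilon(z)$. The simple root spaces have degree $0$ or $1$, so $\mathfrak n_k=(\mathfrak n_1)^k$ for $k\geq1$ by Lemma 1.1. Since $\mathfrak n_1\subset\mathfrak b\cap\mathfrak p_z$, we get $\mathfrak n_k=0$ for $k\ge3$. Hence $(\theta,\epsilon(z))\le2$, which is (ii).

Clearly (ii) implies (iii). If $z\in x+2P^\vee$ with $x\in X$, grade $\mathfrak n$ by $x$. Only the degrees $0,1,2$ occur, so $\mathfrak b\cap\mathfrak p_z=\mathfrak n_1$, and (i) follows. ∎

Consider the finite groups
$$E=P^\vee/2Q^\vee\ \supset\ \Gamma=2P^\vee/2Q^\vee,$$
and write $[x]$ for the class of $x$ in $E$. The map $[x]\mapsto\exp(\sqrt{-1}\pi x)$ identifies $\Gamma$ with $Cent(G)$. Proposition A(2), for $k=2$, gives:

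$(*)$ *Every $W$-orbit in $E$ contains the class of exactly one point of $X$.*

**Lemma 2.2.** *The map $z\mapsto[z]$ is a bijection $\widetilde Z_{ab}\to E$. For $\tau\in X$ it maps $\widetilde Z_\tau$ onto the orbit $W[\tau]$.*

*Proof.* Fix $e\in C_1$. A coweight $z$ lies in $\widetilde Z_{ab}$ if and only if every root is less than $2$ at the regular point $z+e$, that is, if and only if $z+e\in WC_2$. For any $y\in P^\vee$ the point $y+e$ lies in a $2$-alcove. By Proposition A(1) this $2$-alcove is $2q+wC_2$ for a unique pair $(q,w)\in Q^\vee\times W$. So $y-2q\in\widetilde Z_{ab}$ for exactly one $q\in Q^\vee$.

If $z\in\widetilde Z_{ab}$, the dominant point of $Wz$ lies in $X$. By $(*)$, this point is $\tau$ if and only if $[z]\in W[\tau]$. ∎

We can now prove the main theorem. Note that $X\cap2P^\vee$ consists of $0$ and the $2\omega_i^\vee$ with $(\theta,\omega_i^\vee)=1$. These are the points of $X$ with $\mathfrak k_\tau=\mathfrak g$, and they are the points excluded in [CMP, Theorem 2.6].

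**Theorem 2.3.** *Let $\tau\in X$, $\tau\notin2P^\vee$. Then*
$$z\mapsto[z-\epsilon(z)]$$
*is a bijection $\widetilde Z_\tau^{\rm cmpt}\to\Gamma$. In particular $|\widetilde Z_\tau^{\rm cmpt}|=|Cent(G)|$.*

*Proof.* For $z\in\widetilde Z_\tau$ we have $z=v_z\tau$, so $v_z$ carries the pair $(v_z^{-1}\mathfrak b,\mathfrak k_\tau)$ to $(\mathfrak b,\mathfrak k_z)$. Lemmas 2.1 and 2.2 therefore identify $\widetilde Z_\tau^{\rm cmpt}$ with
$$\bigcup_{\gamma\in\Gamma}\ \bigl(W[\tau]\cap([X]+\gamma)\bigr).$$

The group $W$ fixes $\Gamma$ pointwise, since $s_\alpha(2\nu)=2\nu-2(\alpha,\nu)\alpha^\vee$. So $W[\tau]-\gamma$ is again a $W$-orbit. By $(*)$, each term of the union is a single point $[z]=[x]+\gamma$, with $z\in\widetilde Z_\tau$ and $x\in X$.

It remains to recover $\gamma$ from $z$. Since $\tau\notin2P^\vee$, we have $x\notin2P^\vee$. A point of $X$ with $(\alpha_i,x)\ge2$ must equal $2\omega_i^\vee$, so every $(\alpha_i,x)$ is $0$ or $1$. Hence $x=\epsilon(x)=\epsilon(z)$, and $\gamma=[z-\epsilon(z)]$. ∎

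The other half of (II) is also a consequence of Lemma 2.2.

**Theorem 2.4.** *For every $\tau\in X$ the map $z\mapsto W_\tau v_z^{-1}$ is a bijection $\widetilde Z_\tau\to W_\tau\backslash W$.*

*Proof.* The stabilizer of $[\tau]$ in $W$ is the image of the stabilizer of $\tau$ in $\widehat W_2$. By Proposition A(3) it is generated by the $s_\alpha$ with $(\alpha,\tau)$ even, so it is $W_\tau$. Since $[z]=v_z[\tau]$, Lemma 2.2 shows that $z\mapsto v_zW_\tau$ is a bijection onto $W/W_\tau$. Now take inverses. ∎

*Remark.* Theorem 2.3 gives the inverse of the bijection constructed in [CMP]. Let $\Omega_2$ be the stabilizer of $C_2$ in $W\ltimes2P^\vee$. By Proposition A(1), $s=t_\nu v\mapsto[\nu]$ identifies $\Omega_2$ with $\Gamma$. In [CMP], $s$ is sent to the $z\in\widetilde Z_\tau$ with $W_\tau v_z^{-1}=W_\tau v$. For this $z$,
$$[z]=v^{-1}[\tau]=[s^{-1}\tau]+[\nu],\qquad s^{-1}\tau\in X.$$
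So $z$ is the point attached to $\gamma=[\nu]$ in our proof.

## §3 The $K$-spectrum of the compatible discrete series

Fix $\tau\in X$. Let $G_\tau\subset G$ be the connected real form with complexified Cartan decomposition $\mathfrak k_\tau\oplus\mathfrak p_\tau$. Let $K$ be the corresponding maximal compact subgroup, and $T\subset K$ the maximal torus with complexified Lie algebra $\mathfrak h$.

For regular $\lambda\in P$ let $\pi_\lambda$ be the discrete series with Harish-Chandra parameter $\lambda$, and put $\Delta_\lambda^+=\{\alpha\in\Delta:(\lambda,\alpha)>0\}$. One calls $\pi_\lambda$ *compatible* if $\Delta^+_\lambda=v_z^{-1}\Delta^+$ for some $z\in\widetilde Z_\tau^{\rm cmpt}$. The classes $\pi_\lambda$ are indexed by the $W_\tau$-orbits of parameters. So Theorems 2.3 and 2.4 say that a noncompact $G_\tau$ has exactly $|Cent(G)|$ compatible discrete series with each regular integral infinitesimal character.

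Let $\rho_c$ and $\rho_n$ be the half sums of the compact and the noncompact roots in $\Delta_\lambda^+$. Let $\mathcal Q(\xi)$ be the number of ways of writing $\xi$ as a nonnegative integral combination of the noncompact roots in $\Delta_\lambda^+$. Highest weights are taken with respect to the compact roots in $\Delta_\lambda^+$. The following formula holds for every discrete series.

**Proposition B** (Blattner's formula) [HS]. *The $K$-type of highest weight $\mu$ occurs in $\pi_\lambda$ with multiplicity*
$$m_\mu=\sum_{w\in W_\tau}\det(w)\,\mathcal Q\bigl(w(\mu+\rho_c)-\lambda-\rho_n\bigr).\tag{4}$$

Suppose now that $\Delta_\lambda^+=v_z^{-1}\Delta^+$ with $z\in\widetilde Z_\tau^{\rm cmpt}$. Put $y=v_z^{-1}\epsilon(z)$ and $\Delta_j=\{\alpha\in\Delta_\lambda^+:(\alpha,y)=j\}$. By Lemma 2.1,
$$\Delta_\lambda^+=\Delta_0\cup\Delta_1\cup\Delta_2 .$$
Since $y\equiv\tau$ modulo $2P^\vee$, the noncompact roots in $\Delta^+_\lambda$ are those in $\Delta_1$. The set $\Delta_0$ consists of the positive roots spanned by the compact simple roots of $\Delta_\lambda^+$.

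Let $M$ be the connected subgroup of $K$ containing $T$ with roots $\pm\Delta_0$. Denote by $W_M$ its Weyl group, by $\rho_M$ the half sum of $\Delta_0$, and by $F_\nu$ its irreducible module of highest weight $\nu$. As in [CMP], write $\mathfrak u\cap\mathfrak p=\bigoplus_{\alpha\in\Delta_1}\mathfrak g_\alpha$.

The group $W_M$ fixes $y$, so it permutes $\Delta_1$ and $\Delta_2$, and it fixes $\rho_n$ and $\rho_c-\rho_M$. Consequently the integral weight $\mu_\lambda=\lambda+\rho_n-\rho_c$ differs from $\lambda-\rho_M$ by a $W_M$-invariant vector, and is dominant for $M$.

**Theorem 3.1.** *For every $K$-dominant weight $\mu$,*
$$m_\mu=\sum_{r\ge0}\dim\operatorname{Hom}_M\bigl(F_\mu,\ S^r(\mathfrak u\cap\mathfrak p)\otimes F_{\mu_\lambda}\bigr).$$

*Proof.* If $\alpha\in\Delta_1$ and $\beta\in\Delta_2$, then $\alpha+\beta$ takes the value $3$ at $y$. It is neither a root nor zero, so $(\alpha,\beta)\ge0$.

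Suppose that $w$ gives a nonzero term in (4). Then $\xi=w(\mu+\rho_c)$ is $\lambda$ plus a nonnegative combination of $\Delta_1$. Hence $(\xi,\beta)>0$ for all $\beta\in\Delta_2$. Choose $u\in W_M$ with $u\xi$ dominant for $\Delta_0$. As $u$ permutes $\Delta_2$, the weight $uw(\mu+\rho_c)$ is dominant for $K$. Since $\mu+\rho_c$ is strictly dominant, $uw=1$.

Thus only $w\in W_M$ contribute to (4). Because $W_M$ fixes $\rho_c-\rho_M$, we obtain
$$m_\mu=\sum_{w\in W_M}\det(w)\,\mathcal Q\bigl(w(\mu+\rho_M)-\mu_\lambda-\rho_M\bigr).$$

By Weyl's character formula, for a finite-dimensional $M$-module $R$ with weight spaces $R_\eta$, the multiplicity of $F_\mu$ in $R\otimes F_{\mu_\lambda}$ is
$$\sum_{w\in W_M}\det(w)\dim R_{w(\mu+\rho_M)-\mu_\lambda-\rho_M}.$$
Take $R=S^r(\mathfrak u\cap\mathfrak p)$ and sum over $r$. The theorem follows, since $\mathcal Q(\eta)=\sum_r\dim S^r(\mathfrak u\cap\mathfrak p)_\eta$. ∎
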